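# Compactness of special functions of bounded higher variation at the sharp Sobolev exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compactness theorem of Ambrosio and Ghiraldin for maps $\mathbb R^m\supset\Omega\to\mathbb R^n$ with special Jacobian requires weak convergence in $W^{1,p}$ and strong convergence in $L^s$, with $1/s+(n-1)/p\le1$. We remove the $L^s$ hypothesis for every $p>n-1$, and treat $p=n-1$ under a non-concentration condition. Weak continuity of the $n\times n$ minors needs no such condition. We also replace the size of the singular set by any nondecreasing cost of the multiplicity with infinite slope at $0$. Examples show that the hypotheses are sharp.

## 1. Introduction

Throughout, $2\le n\le m$, $k=m-n$, and $\Omega\subset\mathbb R^m$, $U\subset\mathbb R^n$ are bounded open sets. For an $\mathbb R^n$-valued map $u$ we write
$$Mu=du^1\wedge\dots\wedge du^n,\qquad M'u=du^2\wedge\dots\wedge du^n$$
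for the pointwise products. If $u^1M'u\in L^1$, the distributional Jacobian is $Ju=d(u^1M'u)$, viewed as a flat $k$-current. This is the case when
$$u\in W^{1,p}\cap L^s,\qquad \frac1s+\frac{n-1}p\le1. \tag{1.1}$$

Consider maps satisfying (1.1) for which $Ju=R_u+T_u$ with $R_u\in L^1$. Such a map is in $SB_nV$ if $T_u$ is a finite measure carried by an $\mathcal H^k$-$\sigma$-finite set [JS, D]. It is in $GSB_nV$ if $T_u$ has finite size $\mathbf S(T_u)$ [AG].

### Previous results

Extending a closure theorem of De Lellis [D], Ambrosio and Ghiraldin [AG] proved the following.

> Let $p>1$ and $s$ be as in (1.1). Let $u_h\in GSB_nV$, with $u_h\to u$ strongly in $L^s$ and $\nabla u_h\rightharpoonup\nabla u$ in $L^p$. Suppose that $R_{u_h}$ is equi-integrable and $\mathbf S(T_{u_h})$ is bounded. Then $u\in GSB_nV$, $R_{u_h}\rightharpoonup R_u$ in $L^1$, and $\mathbf S(T_u)\le\liminf\mathbf S(T_{u_h})$.

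To my knowledge this is still the best result for such Jacobians. Its proof rests on the flat convergence $Ju_h\to Ju$. A bound in $W^{1,p}$ alone supplies the required convergence only when $p>mn/(m+1)$.

Results at the exponent $n-1$ are known for $m=n$ under other restrictions.

- Fonseca, Leoni and Malý [FLM] consider $u_h\to u$ in $L^1$, bounded in $W^{1,n-1}$, with $\operatorname{adj}\nabla u_h\in L^{n/(n-1)}$. They show that if $\det\nabla u_h$ converges to a measure, then its density is $\det\nabla u$.
- Briane and Casado-Díaz [BC] identify weak $W^{-1,1}$ limits of $\det\nabla u_h$ for $u_h\in W^{1,n}$ bounded in $W^{1,n-1}$, with $\nabla u_h^1$ equi-integrable in $L^{n-1,1}$.
- Brezis and Nguyen [BN] prove $Ju_h\to Ju$ under strong convergence in $BMO$ (in $L^\infty$ if $n=2$).

In the first two results the hypotheses exclude a singular part of $Ju_h$.

### The class of maps

Without (1.1), limits need not satisfy $u^1M'u\in L^1_{\rm loc}$ (Section 7), so the class must be enlarged.

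Let $u\in W^{1,n-1}(U;\mathbb R^n)$. For an open cube $D$ of any orientation put $U_D=\{a:a+\overline D\subset U\}$. For a.e. $a\in U_D$, the surface $u|_{a+\partial D}$ encloses a finite signed volume $V(u,a+D)$, defined in Section 2. A signed Radon measure $\mu$ on $U$ is the *Jacobian measure* of $u$ if
$$V(u,a+D)=\mu(a+D)\qquad\text{for every cube $D$ and a.e. }a\in U_D .$$
It is unique, because $|D|^{-1}\mu(\cdot+D)\to\mu$ as $D$ shrinks to $0$. We call $u$ *special* if $\det\nabla u\in L^1$ and $u$ has Jacobian measure $\det\nabla u\,\mathcal L^n+\sigma_u$, with $\sigma_u$ finite and purely atomic.

A *frame* $\xi$ is an orthonormal $n$-tuple in $\mathbb R^m$. We regard it both as an isometry $\mathbb R^n\to\mathbb R^m$ and as an $n$-vector. For $x\in\xi^\perp$ let $u^{\xi,x}(y)=u(x+\xi y)$, defined on $\Omega^{\xi,x}=\{y:x+\xi y\in\Omega\}$.

A *weighted rectifiable set* $(S,\nu,\theta)$ consists of a countably $\mathcal H^k$-rectifiable Borel set $S$, a Borel unit simple $n$-covector field $\nu$ conormal to $S$, and a Borel function $\theta$ on $S$. Its *slices* are
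$$\sum_{y:\ z=x+\xi y\in S}\operatorname{sgn}\langle\nu(z),\xi\rangle\,\theta(z)\,\delta_y. \tag{1.2}$$
For Borel $f\ge0$ the area formula gives
$$\int_{\xi^\perp}\sum_{z\in S\cap(x+\xi\mathbb R^n)}f(z)\,dx=\int_Sf\,|\langle\nu,\xi\rangle|\,d\mathcal H^k. \tag{1.3}$$
Hence, if $\theta>0$, the slices along coordinate frames determine $(S,\nu,\theta)$ up to $\mathcal H^k$-null sets.

**Definition.** $\mathcal S_n(\Omega)$ is the set of $u\in W^{1,n-1}(\Omega;\mathbb R^n)$ with $Mu\in L^1$ for which there is a weighted rectifiable set $(S_u,\nu_u,\theta_u)$ in $\Omega$ such that:

- $\theta_u>0$ and $\int_{S_u}\min\{\theta_u,1\}\,d\mathcal H^k<\infty$;
- for every frame $\xi$ and a.e. $x$, the map $u^{\xi,x}$ is special, with atomic part (1.2).

### New results

For an atomic measure $\sigma$ and a function $H\geq0$ with $H(0)=0$, write $H[\sigma]=\sum_yH(|\sigma(\{y\})|)$. Put $H_0(t)=\min\{|t|,1\}$.

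**Theorem 1 (structure).**

(a) *Let $u\in W^{1,n-1}(\Omega;\mathbb R^n)$ and $Mu\in L^1$. Suppose that for every frame $\xi$ there is $f_\xi\in L^1(\xi^\perp)$ such that, for a.e. $x$, $u^{\xi,x}$ is special and $H_0[\sigma_{u^{\xi,x}}]\le f_\xi(x)$. Then $u\in\mathcal S_n(\Omega)$.*

(b) *Let $u$ satisfy (1.1). Then $u\in GSB_nV$ if and only if $u\in\mathcal S_n$ and $\mathcal H^k(S_u)<\infty$. In that case $R_u=Mu$ and $\mathbf S(T_u)=\mathcal H^k(S_u)$. Likewise, $u\in SB_nV$ if and only if $u\in\mathcal S_n$ and $\int_{S_u}\theta_u\,d\mathcal H^k<\infty$.*

Fix a nondecreasing $\phi:[0,\infty)\to[0,\infty)$ with
$$\phi(0)=0,\qquad \lim_{t\downarrow0}\phi(t)/t=\infty. \tag{1.4}$$
A *cost* is an even, subadditive, lower semicontinuous $H:\mathbb R\to[0,\infty]$ with $H(0)=0$.

**Theorem 2 (compactness).** *Let $u_h\in\mathcal S_n(\Omega)$ converge in $L^1$ to $u\in W^{1,n-1}(\Omega;\mathbb R^n)$. Suppose that $Mu_h$ is equi-integrable and*
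$$\sup_h\Big(\int_\Omega|\nabla u_h|^{n-1}+\int_{S_{u_h}}\phi(\theta_{u_h})\,d\mathcal H^k\Big)<\infty .$$

(i) *Then $Mu\in L^1$ and $Mu_h\rightharpoonup Mu$ weakly in $L^1(\Omega)$.*

(ii) *Suppose in addition that*
$$\int_\Omega\min\{|u_h^1-u^1|,1\}\,|M'u_h|\longrightarrow0. \tag{N}$$
*Then $u\in\mathcal S_n(\Omega)$, and for every cost $H$ and every open $A\subset\Omega$,*
$$\int_{S_u\cap A}H(\theta_u)\,d\mathcal H^k\le\liminf_h\int_{S_{u_h}\cap A}H(\theta_{u_h})\,d\mathcal H^k .$$

Condition (N) holds if $M'u_h$ is equi-integrable. In particular, **it is automatic if $\nabla u_h$ is bounded in $L^p$ for some $p>n-1$.** It also holds if $u_h^1\to u^1$ uniformly.

Take $\phi=H=1$ away from $0$. Theorems 1(b) and 2 then contain the theorem of [AG] on bounded domains, including the endpoint $p=n-1$, $s=\infty$. They also improve it within the original class: for $p>n-1$, strong convergence in $L^s$ can be replaced by the sole condition $u\in L^s$. Other choices, such as $\phi(t)=t^\beta$ with $0<\beta<1$, allow singular sets of infinite size. This parallels Ambrosio's theorem in $SBV$ [AFP, Theorem 4.7].

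**Corollary 3.** *Let $\Omega$ be Lipschitz and let $H$ be a cost with $H(t)\ge\phi(|t|)$. Let $\mathcal M(\nabla u)$ be the vector of all minors, and $\mathcal M_{n-1}(\nabla u)$ the vector of those of order $n-1$. Let $f(x,u,w)\ge0$ be Borel, lower semicontinuous in $(u,w)$ and convex in $w$. Suppose*
$$f(x,u,\mathcal M(\nabla u))\ge c|\nabla u|^{n-1}+\Psi(|\mathcal M_{n-1}(\nabla u)|)+\Psi(|Mu|)-C,$$
*with $c>0$ and $\Psi\geq0$ superlinear. Then*
$$\int_\Omega f(x,u,\mathcal M(\nabla u))+\int_{S_u}H(\theta_u)\,d\mathcal H^k$$
*attains its minimum among maps in $\mathcal S_n(\Omega)$ with a prescribed trace, provided it is finite for one such map.*

This covers the Mumford–Shah type energy $\int(|\nabla u|^p+|Mu|^\gamma)+\mathcal H^k(S_u)$, $\gamma>1$, for all $p>n-1$. Existence for this energy in [AG] requires $p>mn/(m+1)$.

### Method

Under our hypotheses $Ju_h$ can be unbounded as a sequence of distributions. Two tools replace flat convergence.

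The first is a logarithmic estimate (Section 3). It is a discrete form of the fact that Lebesgue measure cannot be irrigated at the critical branched-transport exponent $1-1/n$ [DS].

The second is a periodic primitive of the volume form (Section 5). It makes the Jacobian a flat chain with coefficients in $\mathbb R/\lambda\mathbb Z$, and plays the role that truncation plays in $GSBV$.

Several supporting ideas are borrowed. The $BV$ degree is used as in [CD], and averaging over a singular value as in [ABO]. The blow-up follows Müller [M]. Lower semicontinuity by slicing follows [AG] and [CDMS].

## 2. Enclosed volume

Let $D\subset\mathbb R^n$ be an open rectangular box. Let $X(\partial D)$ be the closure of the restrictions of smooth maps $\mathbb R^n\to\mathbb R^n$, in the sum of the $W^{1,n-1}$ norms of the faces. In the next two lemmas gradients are tangential and norms are taken on $\partial D$. Put
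$$N_v^i=(-1)^{i-1}\bigwedge_{j\ne i}dv^j\in L^1(\partial D),\qquad \beta_L(t)=\max\{-L,\min\{t,L\}\}.$$
For smooth $v$ let $V(v)=V(v,D)=\int_D\det\nabla v=\int_{\partial D}v^1N_v^1$.

**Lemma 2.1.** *$V$ extends continuously to $X(\partial D)$ as an alternating multilinear form of the components, and*
$$|V(v)|\le\prod_i\|N_v^i\|_1^{1/(n-1)}\le\prod_j\|\nabla v^j\|_{n-1}, \tag{2.1}$$
$$\Big|V(v)-\int_{\partial D}\beta_L(v^1)N_v^1\Big|\le\|\nabla v\|_{n-1}^{n-1}\Big(\int_{\{|v^1|\ge L\}}|N_v^1|\Big)^{1/(n-1)}. \tag{2.2}$$

Inequality (2.1) is the classical isoperimetric inequality in product form.

*Proof.* Let $v$ be smooth and let $d(y)=\deg(v,D,y)$. The area formula and Stokes' theorem give $\int d=V(v)$ and
$$\int_{\mathbb R^n}d\,\operatorname{div}g=\int_{\partial D}g(v)\cdot N_v\qquad\text{for smooth }g. \tag{2.3}$$
Thus $d\in BV(\mathbb R^n;\mathbb Z)$ has compact support, and $|D_id|(O)\le\int_{\{v\in O\}}|N_v^i|$ for open $O$.

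Let $O=\mathbb R^n$ or $O=\{|y_1|>L\}$. In each coordinate direction, every point of $O$ is joined to infinity by a half-line in $O$. So $|d(y)|$ is at most the variation of $d$ in $O$ along each coordinate line through $y$. The Gagliardo–Loomis–Whitney inequality gives
$$\int_O|d|\le\int_O|d|^{n/(n-1)}\le\prod_i|D_id|(O)^{1/(n-1)}.$$

The choice $O=\mathbb R^n$ and Hölder's inequality give (2.1), and hence the extension. By approximation, (2.3) with $g=\beta_L(y_1)e_1$ gives $\int_{\{|y_1|\le L\}}d=\int\beta_L(v^1)N_v^1$. The second choice of $O$ now gives (2.2) for smooth $v$. Both inequalities pass to limits in $X(\partial D)$. ∎

**Lemma 2.2.** *Let $v_h,v\in X(\partial D)$. Suppose that $v_h\to v$ in $L^1$, $\sup_h\|\nabla v_h\|_{n-1}<\infty$, and $\int\min\{|v_h^1-v^1|,1\}|N^1_{v_h}|\to0$. Then $V(v_h)\to V(v)$.*

*Proof.* Write $v=(v^1,v')$. By (2.2) with $L=1$, $V(v_h^1-v^1,v_h')\to0$. It remains to show that $V(f,v_h')\to V(f,v')$ for $f=v^1$. By (2.1) and density, we may assume that $f$ is smooth. Then
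$$|V(w,f,w_3,\dots,w_n)|\le\|w\|_{n-1}\|\nabla f\|_\infty\prod_{i\geq3}\|\nabla w_i\|_{n-1},$$
by Hölder's inequality for smooth arguments and by density in general. Changing one component at a time and using that $V$ is alternating, we get
$$|V(f,v_h')-V(f,v')|\le C\|v_h-v\|_{n-1}.$$
This tends to $0$ by Rellich's theorem on each face. ∎

For Borel $f\ge0$, Fubini's theorem gives
$$\int_{U_D}\int_{a+\partial D}f\,d\mathcal H^{n-1}\,da\le\mathcal H^{n-1}(\partial D)\int_Uf. \tag{2.4}$$
Let $u\in W^{1,n-1}(U;\mathbb R^n)$, and let smooth maps converge to $u$ sufficiently fast in $W^{1,n-1}_{\rm loc}$. By (2.4), they converge in $X(a+\partial D)$ for a.e. $a\in U_D$. This defines $V(u,a+D)$. By (2.2),
$$V(u,a+D)=\lim_{L\to\infty}\int_{a+\partial D}\beta_L(u^1)\,M'u. \tag{2.5}$$

**Lemma 2.3.** *If $u^1M'u\in L^1(U)$, then $u$ has Jacobian measure $\mu$ if and only if $Ju=\mu$.*

*Proof.* By (2.4), (2.5) and dominated convergence, $V(u,a+D)=\int_{a+\partial D}u^1M'u$ for a.e. $a$. As a distribution in $a\in U_D$, this equals $Ju*1_{-D}$. Also $\mu(\cdot+D)=\mu*1_{-D}$. This proves one implication. For the other, divide by $|D|$ and shrink $D$ to $0$. ∎

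## 3. A logarithmic estimate

Put $\alpha=(n-1)/n$. Let $Q=(0,2r)^n$, let $l\ge1$ be an integer, and set $N=2^l$ and $\varepsilon=r/N$. For $a\in(0,\varepsilon)^n$, divide $a+[0,r]^n$ into $N^n$ cells of side $\varepsilon$. Let $\mathcal C_a$ be the family of open cubes whose closures are unions of cells.

**Lemma 3.1.** *For $u,v\in W^{1,n-1}(Q;\mathbb R^n)$ put*
$$\Delta(a)=\min_{D\in\mathcal C_a}\frac{|V(u,D)-V(v,D)|}{|D|}.$$
*Then*
$$\frac l{\varepsilon^n}\int_{(0,\varepsilon)^n}\Delta(a)^\alpha\,da\le\frac{C_n}{r^n}\int_Q\Big(|\nabla u|^{n-1}+|\nabla v|^{n-1}+\frac{|u-v|^{n-1}}{\varepsilon^{n-1}}\Big).$$

*Proof.* By smooth approximation and Fatou's lemma, we may assume that $u$ and $v$ are smooth. Let $w(t,x)=tu(x)+(1-t)v(x)$ and $G=|\nabla u|+|\nabla v|$. Orient each $(n-1)$-face $F$ of the grid and put
$$X_F=\int_{[0,1]\times F}dw^1\wedge\dots\wedge dw^n .$$

*Upper bound.* Apply (2.1) on the $n$-dimensional box $[0,1]\times F$. This gives
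$$|X_F|^\alpha\le C\int_FG^{n-1}\,d\mathcal H^{n-1}+C\int_{\partial F}|u-v|\,G^{n-2}\,d\mathcal H^{n-2}.$$
Summing over $F$ and averaging in $a$,
$$\frac1{\varepsilon^n}\int\sum_F|X_F|^\alpha\,da\le\frac C\varepsilon\int_Q\Big(G^{n-1}+\frac{|u-v|}\varepsilon G^{n-2}\Big). \tag{3.1}$$

*Lower bound.* Fix $a$ with $\Delta(a)>0$ and put $t_F=|X_F|/(\Delta(a)\varepsilon^n)$. For $D\in\mathcal C_a$, Stokes' theorem on $[0,1]\times D$ gives
$$V(u,D)-V(v,D)=\sum_{F\subset\partial D}\pm X_F .$$
If $D$ has side $j\varepsilon$, it follows that $\sum_{F\subset\partial D}t_F\ge j^n$. Therefore
$$\sum_{F\subset\partial D}\min\{t_F,j^n\}\ge j^n .$$
For $j\le N/2$ there are at least $(N/2)^n$ such cubes. Each face lies on the boundary of at most $2j^{n-1}$ of them. Summing over the cubes gives
$$\sum_F\min\{t_F/j,\ j^{n-1}\}\ge2^{-n-1}N^n .$$
Now sum over $j=1,2,4,\dots,2^{l-1}$. Splitting the geometric series at $j=t^{1/n}$ shows that $\sum_j\min\{t/j,j^{n-1}\}\le4t^\alpha$. Hence $\sum_Ft_F^\alpha\ge2^{-n-3}lN^n$, that is,
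$$\sum_F|X_F|^\alpha\ge2^{-n-3}\,l\,\Delta(a)^\alpha\,r^n/\varepsilon .$$
Combine this with (3.1) and Young's inequality. ∎

**Proposition 3.2.** *Let $u_h,u\in W^{1,n-1}(U;\mathbb R^n)$, with $u_h\to u$ in $L^1$ and $\sup_h\|\nabla u_h\|_{n-1}<\infty$. Let $\mu$ be a signed Radon measure such that $V(u_h,a+D)\to\mu(a+D)$ for every cube $D$ and a.e. $a\in U_D$. Then $d\mu/d\mathcal L^n=\det\nabla u$ a.e.*

*In particular, the Jacobian measure of $u$, when it exists, has density $\det\nabla u$.*

*Proof.* By Rellich's theorem, $u_h\to u$ in $L^{n-1}_{\rm loc}$. Along a subsequence, $|\nabla u_h|^{n-1}\mathcal L^n$ converges weakly\* to a measure $\kappa$. Put $\rho=d\mu/d\mathcal L^n$.

For a point $x_0$ let $v(x)=u(x_0)+\nabla u(x_0)(x-x_0)$ and $Q^r=x_0+[0,2r]^n$. By differentiation of measures and $L^{n-1}$-differentiability of Sobolev maps, a.e. $x_0$ satisfies, as $r\to0$,
$$\kappa(Q^r)=O(r^n),\qquad|\mu-\rho(x_0)\mathcal L^n|(Q^r)=o(r^n),\qquad\int_{Q^r}|u-v|^{n-1}=o(r^{2n-1}).$$

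Fix such an $x_0$ and fix $l$. Apply Lemma 3.1 to $u_h$ and $v$ in $Q^r$. For a.e. $a$, the corresponding $\Delta_h$ satisfies
$$\lim_h\Delta_h(a)\ge|\rho(x_0)-\det\nabla u(x_0)|-\varepsilon^{-n}|\mu-\rho(x_0)\mathcal L^n|(Q^r).$$
Let $h\to\infty$, using Fatou's lemma, and then let $r\to0$. We obtain
$$l\,|\rho(x_0)-\det\nabla u(x_0)|^\alpha\le C(x_0),$$
with $C(x_0)$ independent of $l$. Let $l\to\infty$. The last assertion is the case of a constant sequence. ∎

## 4. The case $m=n$

**Proposition 4.1.** *Let $u_h$ be special on $U$ and converge in $L^1$ to $u\in W^{1,n-1}$. Suppose that $\|\nabla u_h\|_{n-1}$ is bounded, $\det\nabla u_h$ is equi-integrable, and $\phi[\sigma_{u_h}]\le K$. Then $\det\nabla u\in L^1$ and $\det\nabla u_h\rightharpoonup\det\nabla u$ in $L^1$.*

*If (N) also holds, then $u$ is special and $H[\sigma_u]\le\liminf_hH[\sigma_{u_h}]$ for every cost $H$.*

*Proof.* It suffices to prove the assertions along a subsequence of an arbitrary subsequence.

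Write $\sigma_{u_h}=\sum_{i\ge1}\theta_{h,i}\delta_{y_{h,i}}$ with $|\theta_{h,i}|$ nonincreasing in $i$, adding zero terms if necessary. Then $\phi(|\theta_{h,i}|)\le K/i$. Since $\phi$ is positive and nondecreasing on $(0,\infty)$, the numbers $t_i=\sup_h|\theta_{h,i}|$ tend to $0$. By (1.4),
$$\sup_h\sum_{i>I}|\theta_{h,i}|\le K\sup_{0<t\le t_I}\frac t{\phi(t)}\longrightarrow0\qquad(I\to\infty). \tag{4.1}$$
Fix $I_0$ for which the left side is finite.

Pass to a subsequence such that $\det\nabla u_h\rightharpoonup\rho$ in $L^1$ and $y_{h,i}\to y_i\in\overline U$ for each $i$. Let $E=\{y_i:i\ge1\}$ and $Z=\{y_1,\dots,y_{I_0}\}$. We may also assume that
$$c_h(z):=\sum_{i:\,y_i=z}\theta_{h,i}\longrightarrow c(z)\in[-\infty,\infty]\qquad\text{for each }z\in E.$$
By the choice of $I_0$, $\sum_{z\in E\setminus Z}|c(z)|<\infty$.

Almost every translate $D\Subset U$ of a given cube has $\partial D\cap E=\emptyset$. By (4.1), almost every such translate satisfies
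$$V(u_h,D)-\sum_{z\in Z\cap D}c_h(z)\longrightarrow\int_D\rho+\sum_{z\in(E\setminus Z)\cap D}c(z). \tag{4.2}$$
Proposition 3.2, applied in $U\setminus Z$, gives $\rho=\det\nabla u$. This proves the first assertion.

Now assume (N). Pass to a subsequence along which $\|u_h-u\|_1$ and the integrals in (N) are summable. By (2.4) and Fatou's lemma, for almost every translate $D$ the hypotheses of Lemma 2.2 hold on $\partial D$ along a further subsequence, which depends on $D$. Along it, $V(u_h,D)\to V(u,D)\in\mathbb R$.

Given $z\in Z\cap U$, choose such a $D$ with $D\cap Z=\{z\}$. Then (4.2) shows that $c(z)$ is finite. Using (4.2) for general $D$, we conclude that $u$ is special, with $\sigma_u=\sum_{z\in E\cap U}c(z)\delta_z$.

Finally, a lower semicontinuous subadditive function is countably subadditive. Hence
$$H[\sigma_u]\le\sum_{z\in E\cap U}\liminf_hH(c_h(z))\le\liminf_h\sum_iH(\theta_{h,i}).\qquad∎$$

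## 5. Proof of Theorem 1

### Facts about flat chains

We use compactly supported flat chains with coefficients in $\mathbb R$ or $\mathbb R/\lambda\mathbb Z$, with flat norm $\mathbb F$ and mass $\mathbb M$ [Fl, W]. Reduction of coefficients modulo $\lambda$, written $A\mapsto[A]$, does not increase $\mathbb F$ on polyhedral chains. It therefore extends to all real flat chains.

Let polyhedral chains $P_j$ converge *rapidly* to $A$, meaning $\sum_j\mathbb F(P_j-A)<\infty$. Then the slices $P_j^{\xi,x}$ converge rapidly for a.e. $x$. The restrictions $P_j\llcorner Q_t$ to concentric cubes of side $t$ converge rapidly for a.e. $t$. The limits define $A^{\xi,x}$ and $A\llcorner Q_t$, independently of $(P_j)$ up to null sets of parameters ([Fl, §2], [W, §3]). Consequently slicing, restriction and reduction commute for almost all values of the parameters.

We need two theorems, valid for any complete normed coefficient group.

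**(A)** (Goldman–Merlet [GM], using White's deformation theorem.) Every flat $k$-chain in $\mathbb R^m$ satisfies
$$\mathbb M(A)\le C\sum_{\xi\text{ coordinate}}\int_{\xi^\perp}\mathbb M(A^{\xi,x})\,dx .$$

**(B)** (White's rectifiable slices theorem [W].) A flat $k$-chain of finite mass is rectifiable if almost all its $0$-dimensional coordinate slices are purely atomic.

A rectifiable chain is represented by a weighted rectifiable set with group-valued $\theta$, and for each frame almost all its slices are given by (1.2); see [W, DH].

Compactly supported $L^1$ forms and their distributional differentials are real flat chains [Fe, 4.1.18, 4.1.23]. We choose orientations so that the slices of an $L^1$ $n$-form are its pull-backs to the planes. By smooth approximation, $(dY)^{\xi,x}=d(Y^{\xi,x})$ for a.e. $x$ whenever $Y$ is an $L^1$ $(n-1)$-form.

### Two lemmas

Fix $\lambda>0$. Let $\Lambda=\lambda^{1/n}\mathbb Z^n$ and $\mathbb T=\mathbb R^n/\Lambda$. A multiple of the gradient of the Green function of $\mathbb T$ is a periodic Borel field $g\in L^1(\mathbb T;\mathbb R^n)$ with
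$$\operatorname{div}g=1-\lambda\sum_{z\in\Lambda}\delta_z .$$

**Lemma 5.1.** *If $v\in X(\partial D)$, then for a.e. $b\in\mathbb T$*
$$I_v(b):=\int_{\partial D}g(v-b)\cdot N_v\equiv V(v)\pmod\lambda .$$

*Proof.* First let $v$ be smooth, with degree function $d$. For smooth periodic $\eta$, apply (2.3) to the convolution $g*\eta$ on $\mathbb T$. This gives
$$\int_{\mathbb T}\eta I_v=V(v)\int_{\mathbb T}\eta-\lambda\int_{\mathbb R^n}\eta\,d .$$
Hence $I_v(b)=V(v)-\lambda\sum_{z\in\Lambda}d(b+z)$ for a.e. $b$, and the sum is an integer.

If smooth $v_j\to v$ in $X(\partial D)$, then $V(v_j)\to V(v)$ and
$$\|I_{v_j}-I_v\|_{L^1(\mathbb T)}\le\|g\|_1\|N_{v_j}-N_v\|_1+\int_{\partial D}\|g(v_j-\cdot)-g(v-\cdot)\|_{L^1(\mathbb T)}|N_v|.$$
The right side tends to $0$ by continuity of translations in $L^1$. So the congruence passes to the limit. ∎

**Lemma 5.2.** *Let $Y$ be an $L^1$ $(n-1)$-form and $\mu$ a finite measure on $\mathbb R^n$, both compactly supported. For $a\in(0,1)^n$ put*
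$$P_{\varepsilon,a}=\sum_D\Big(\int_{\partial D}Y-\mu(D)\Big)\delta_{\operatorname{centre}(D)},$$
*summed over the cells of the grid $\varepsilon(a+\mathbb Z^n)$. Then $\int\mathbb F\big(P_{\varepsilon,a}-(dY-\mu)\big)\,da\to0$ as $\varepsilon\to0$.*

*Proof.* For a.e. $a$ the grid faces are $|\mu|$-null, and moving $\mu$ to the centres costs at most $\sqrt n\,\varepsilon|\mu|(\mathbb R^n)$. By Stokes' theorem this also settles the case of smooth $Y$.

For general $Y$, the $Y$-part of $P_{\varepsilon,a}$ is the boundary of a polyhedral $1$-chain. This chain joins the centres of adjacent cells, with multiplicity $\pm\int_FY$, where $F$ is the common face. Its mass, averaged in $a$, is at most $C\|Y\|_1$. Also $\mathbb F(dY)\le\|Y\|_1$. The claim follows by density. ∎

### Proof of Theorem 1(a)

If $k=0$, the claim follows from $V(u\circ\xi,D)=\det\xi\cdot V(u,\xi D)$. Let $k\ge1$.

Write $\sigma^{\xi,x}=\sigma_{u^{\xi,x}}$. These measures depend measurably on $x$. Indeed, $V(u^{\xi,x},a+D)$ is measurable in $(x,a)$ by (2.5), and the Jacobian measure is the weak limit of $|D|^{-1}V(u^{\xi,x},\cdot+D)$.

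Fix a finite set $\Xi$ of frames containing the coordinate frames. Fix concentric cubes $Q_t$ with $Q_{2\tau}\Subset\Omega$. We use the same notation for their traces on the slicing planes.

*Step 1: a flat chain.* Fix $\lambda>0$. For $b\in\mathbb T$ define on $\Omega$
$$Y_b=\sum_i(-1)^{i-1}g^i(u-b)\bigwedge_{j\ne i}du^j .$$
Then $\int_{\mathbb T}\|Y_b\|_1\,db\le C\|g\|_1\|\nabla u\|_{n-1}^{n-1}$. By Lemma 5.1 and Fubini's theorem, we can fix $b$ such that $Y=Y_b$ is in $L^1$ and
$$\int_{\partial D}Y^{\xi,x}\equiv\int_D\det\nabla u^{\xi,x}+\sigma^{\xi,x}(D)\pmod\lambda. \tag{5.1}$$
This holds for all $\xi\in\Xi$, a.e. $x$, all $j\in\mathbb N$, and a.e. translate $D\Subset\Omega^{\xi,x}$ of $(0,2^{-j})^n$.

Extend $Y$ and $Mu$ by zero. Then $A=dY-Mu$ is a real flat $k$-chain in $\mathbb R^m$.

*Step 2: its slices modulo $\lambda$.* Let $\xi\in\Xi$. For a.e. $x$, apply Lemma 5.2 to $Y^{\xi,x}$ and the Jacobian measure of $u^{\xi,x}$. It gives grid chains $P_j$, with dyadic meshes tending to $0$, that converge rapidly to $A^{\xi,x}-\sigma^{\xi,x}$. We can choose the grids so that (5.1) holds for all their cells compactly contained in $\Omega^{\xi,x}$. Then $[P_j]\llcorner Q_{2\tau}=0$ for large $j$. Therefore
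$$[A^{\xi,x}]\llcorner Q_t=[\sigma^{\xi,x}\llcorner Q_t]\qquad\text{for a.e. }t<2\tau .$$
By Fubini's theorem there is $t\in(\tau,2\tau)$ such that $B=[A]\llcorner Q_t$ satisfies
$$B^{\xi,x}=[\sigma^{\xi,x}\llcorner Q_t]\qquad\text{for all $\xi\in\Xi$ and a.e. }x .$$
These slices are atomic and have mass at most $\max\{1,\lambda\}f_\xi(x)$. By (A), $B$ has finite mass. By (B), it is rectifiable.

*Step 3: real multiplicities.* Carry out Steps 1 and 2 for $\lambda=1,2,3,\dots$. Let $S$ be the union of the resulting rectifiable sets, intersected with $Q_\tau$, and let $\nu$ be a Borel conormal field of $S$. Express the multiplicities relative to $\nu$, extend them by zero, and represent them by functions $\theta_\lambda:S\to(-\lambda/2,\lambda/2]$. Let $\theta(z)$ be the eventual value of $\theta_\lambda(z)$ if this sequence is eventually constant, and $0$ otherwise.

Let $\xi\in\Xi$. By (1.3), almost every plane $x+\xi\mathbb R^n$ avoids the points of $S$ where $\langle\nu,\xi\rangle=0$. For a.e. $x$, every $z=x+\xi y\in Q_\tau$ and every $\lambda$, Step 2 gives
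$$\sigma^{\xi,x}(\{y\})\equiv\operatorname{sgn}\langle\nu(z),\xi\rangle\,\theta_\lambda(z)\pmod\lambda,$$
where the right side is $0$ if $z\notin S$. For $\lambda>2|\sigma^{\xi,x}(\{y\})|$ this congruence is an equality. Hence $\sigma^{\xi,x}\llcorner Q_\tau$ is the slice of $(S,\nu,\theta)$. Discarding $\{\theta=0\}$ and changing the sign of $\nu$ where needed, we may assume $\theta>0$.

*Step 4: patching.* A weighted rectifiable set with $\theta>0$ is determined by its coordinate slices. So the result of Step 3 does not depend on $\Xi$, and it has the correct slices for every frame. For the same reason, the results for a countable family of cubes covering $\Omega$ agree on overlaps. They define $(S_u,\nu_u,\theta_u)$.

Finally, $\sum_{\xi\text{ coordinate}}|\langle\nu_u,\xi\rangle|\ge1$. So (1.3) gives
$$\int_{S_u}H_0(\theta_u)\,d\mathcal H^k\le\sum_{\xi\text{ coordinate}}\int f_\xi<\infty .\qquad∎$$

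### Proof of Theorem 1(b)

Under (1.1) we have $u^1M'u\in L^1$. Hence $(Ju)^{\xi,x}=J(u^{\xi,x})$ for a.e. $x$.

Let $u\in GSB_nV$ or $u\in SB_nV$. Then almost all slices of $T_u$ are finite atomic measures [D, AG]. In the first case their number of atoms is integrable in $x$, and in the second their mass is. By Lemma 2.3, $u^{\xi,x}$ has Jacobian measure $R_u^{\xi,x}+T_u^{\xi,x}$. Proposition 3.2 gives $R_u=Mu$, and part (a) gives $u\in\mathcal S_n$.

Conversely, let $u\in\mathcal S_n$ satisfy (1.1). By Lemma 2.3, the flat current $T=Ju-Mu$ has slices (1.2).

By definition [AG], $\mathbf S(T)$ is the total mass of the least upper bound, over all frames, of the measures $\int\mathcal H^0\llcorner\operatorname{spt}T^{\xi,x}\,dx$. If either $\mathbf S(T)$ or $\mathcal H^k(S_u)$ is finite, almost all slices have finitely many atoms. By (1.3) these measures are then $|\langle\nu_u,\xi\rangle|\,\mathcal H^k\llcorner S_u$. Their least upper bound is $\mathcal H^k\llcorner S_u$, so $\mathbf S(T)=\mathcal H^k(S_u)$.

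If $T$ has finite mass, (1.3) gives $\int_{S_u}\theta_u\,d\mathcal H^k<\infty$. If this integral is finite, integrating the coordinate slices gives $T=\theta_u\nu_u\mathcal H^k\llcorner S_u$, so $u\in SB_nV$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

It again suffices to argue along a subsequence of an arbitrary subsequence. We may therefore assume that $\|u_h-u\|_1$ is summable and, in (ii), that the integrals in (N) are summable. Choose a nondecreasing superlinear $\Psi_0(t)\ge t$ with $\sup_h\int\Psi_0(|Mu_h|)<\infty$.

Fix a frame $\xi$ and omit it from the notation. Put
$$e_h(x)=\int_{\Omega^x}\Big(|\nabla u_h^x|^{n-1}+\Psi_0(|\det\nabla u_h^x|)\Big)dy+\phi[\sigma_{u_h^x}].$$
By Fubini's theorem and (1.3), $\int e_h\,dx\le C$. For a.e. $x$, Proposition 4.1 applies to $u_h^x\to u^x$ along *every* subsequence on which $e_h(x)$ is bounded. By Fatou's lemma, such subsequences exist for a.e. $x$.

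**Proof of (i).** Proposition 4.1 gives $\|\det\nabla u^x\|_1\le\liminf_he_h(x)$. Since $\det\nabla u^x=\langle Mu,\xi\rangle$ on the slice, integrating in $x$ for each coordinate frame gives $Mu\in L^1$.

For $\psi\in L^\infty(\Omega)$ put
$$F_h(x)=\int_{\Omega^x}\psi(x+\xi y)\,(\det\nabla u_h^x-\det\nabla u^x)\,dy .$$
For every $L$, Proposition 4.1 gives $F_h1_{\{e_h\le L\}}\to0$ a.e. Also $|\{e_h>L\}|\le C/L$. Thus $F_h\to0$ in measure. The $F_h$ are equi-integrable, because the $Mu_h$ are and $\Omega$ is bounded. Hence $\int F_h\to0$. As $\psi$ and $\xi$ are arbitrary, $Mu_h\rightharpoonup Mu$.

**Proof of (ii).** By Proposition 4.1, $u^x$ is special for a.e. $x$. Let $A\subset\Omega$ be open and $\eta>0$. Then
$$H[\sigma_{u^x}\llcorner A^x]\le\liminf_h\Big(H[\sigma_{u_h^x}\llcorner A^x]+\eta\,e_h(x)\Big). \tag{6.1}$$
Indeed, if the right side is finite, then $e_h(x)$ is bounded along a subsequence realizing it, and Proposition 4.1 applies in $A^x$.

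Since $H_0\le C\phi$ on $[0,\infty)$, (6.1) gives $H_0[\sigma_{u^x}]\le C\liminf_he_h(x)$. The right side is integrable. By Theorem 1(a), $u\in\mathcal S_n(\Omega)$.

Integrate (6.1), use Fatou's lemma and (1.3), and let $\eta\to0$. For every frame and every open $A$ we get
$$\int_{S_u\cap A}H(\theta_u)|\langle\nu_u,\xi\rangle|\,d\mathcal H^k\le\Gamma(A):=\liminf_h\int_{S_{u_h}\cap A}H(\theta_{u_h})\,d\mathcal H^k .$$

Given $\delta\in(0,1)$, partition $S_u\cap A$ into finitely many Borel sets $B_i$, with frames $\xi^{(i)}$ such that $|\langle\nu_u,\xi^{(i)}\rangle|\ge1-\delta$ on $B_i$. Any compact sets $K_i\subset B_i$ have disjoint open neighbourhoods $A_i\subset A$. Therefore
$$(1-\delta)\sum_i\int_{K_i}H(\theta_u)\,d\mathcal H^k\le\sum_i\Gamma(A_i)\le\Gamma(A).$$
The measure $\mathcal H^k\llcorner S_u$ is $\sigma$-finite, so the $K_i$ can be chosen to exhaust the $B_i$ up to null sets. Letting $\delta\to0$ completes the proof. ∎

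**Proof of Corollary 3.** A minimizing sequence has a subsequence converging weakly in $W^{1,n-1}$ and strongly in $L^1$ to a map $u$ with the prescribed trace. For $n=2$ this uses the Dunford–Pettis theorem, since $\mathcal M_1(\nabla u)=\nabla u$.

The minors of order at most $n-1$ converge in distributions, by the classical weak continuity theorem. They are equi-integrable, so they converge weakly in $L^1$, and (N) holds. Theorem 2 gives $u\in\mathcal S_n$, weak convergence of the minors of order $n$, and lower semicontinuity of the singular term. The bulk term is lower semicontinuous by Ioffe's theorem [AFP, Theorem 5.8]. ∎

## 7. Sharpness

We take $m=n$. Products with a cube give examples for $m>n$. Equi-integrability of $Mu_h$ is necessary for (i), by the Dunford–Pettis theorem.

For the first two examples, divide $U=(0,1)^n$ into cells $D$ of side $\varepsilon=1/h$, and let $\Sigma$ be the union of their boundaries. Given a Lipschitz map $\gamma:\Sigma\to\mathbb R^n$, let $u_\gamma$ be its extension that is $0$-homogeneous about the centre of each cell. Then $u_\gamma$ is bounded, $\det\nabla u_\gamma=0$, and for $p<n$ (cf. [JS, AG])
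$$\int_U|\nabla u_\gamma|^p\le C_p\,\varepsilon\int_\Sigma|\nabla\gamma|^p,\qquad Ju_\gamma=\sum_D\Big(\int_{\partial D}\gamma^1M'\gamma\Big)\delta_{\operatorname{centre}(D)} .$$

**(a) Condition (1.4) is necessary.** Take $\gamma=\mathrm{id}$, as in the classical cavitation example of Ball and Murat. Then $u_\gamma\to\mathrm{id}$ uniformly, with gradients bounded in $L^p$ for every $p<n$. Moreover $\phi[\sigma_{u_\gamma}]=\varepsilon^{-n}\phi(\varepsilon^n)$. If $\phi$ is nondecreasing and $\liminf_{t\downarrow0}\phi(t)/t<\infty$, this is bounded along a subsequence. But $\det\nabla u_\gamma=0$ does not converge to $1$.

**(b) The exponent $n-1$ cannot be lowered, even under (N).** Let $n\ge3$, $\eta=\varepsilon^2$ and $\delta=e^{-1/\varepsilon}$. On each face $F\subset\{x_1=c\}$ of the grid, let $F_\delta\subset F_\eta$ be the concentric subfaces of sides $\delta$ and $\eta$. Define $\gamma=(\gamma^1,\gamma')$ on $F$ as follows.

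- $\gamma'$ dilates $F_\delta$ onto $F_\eta$, projects $F_\eta\setminus F_\delta$ radially onto $\partial F_\eta$, and is the identity elsewhere.
- $\gamma^1=c(1-\varepsilon^{1-n}\zeta)$, where $\zeta\in C_c^\infty(F_\delta)$ has mean $1$ and $|\zeta|+\delta|\nabla\zeta|\le C$.

On all other faces let $\gamma=\mathrm{id}$, so that $M'\gamma=0$ there. On a modified face,
$$\int_F\gamma^1M'\gamma=c(\varepsilon^{n-1}-\varepsilon^{1-n}\eta^{n-1})=0 .$$
Hence $Ju_\gamma=0$. For $1\le p<n-1$,
$$\int_F|\nabla\gamma|^p\le C\varepsilon^{n-1}+C\varepsilon^{(1-n)p}\delta^{n-1-p}\le C\varepsilon^{n-1}.$$
So $u_\gamma$ is bounded in $W^{1,p}$, and it converges to $\mathrm{id}$ in $L^1$.

The cones over the sets $F_\delta$ contribute $O(\varepsilon^{n-1})$ to $\int|M'u_\gamma|$. Outside them $|u_\gamma^1-x_1|\le\varepsilon$, and $\int|M'u_\gamma|\le C$. So (N) holds. Again $\det\nabla u_\gamma=0$ does not converge to $1$.

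**(c) Part (ii) fails without (N).** This is the standard bubbling example. Let $\gamma_h:S^{n-1}\to S^{n-1}$ have degree $0$, be $Ch$-Lipschitz, and equal the identity outside a cap of radius $1/h$. The maps $u_h(x)=\gamma_h(x/|x|)$ are bounded in $W^{1,n-1}\cap L^\infty(B_1)$ and satisfy $Ju_h=0$. They converge in $L^1$ to $u=x/|x|$, for which $S_u=\{0\}$.

For the last two examples let $n-1<p<n^2/(n+1)$, and choose $a$ with $1/n<a<(n-p)/p$.

**(d) The distributional Jacobians need not converge.** Let $w$ be a dipole [BCL] minus its value at infinity. Then $w\in W^{1,p}\cap L^\infty$ has compact support, $\det\nabla w=0$, and $Jw=|B_1|(\delta_e-\delta_{-e})$ for some $e\ne0$. As $\ell\to0$, the maps $u_\ell=\ell^{-a}w(\cdot/\ell)$ tend to $0$ in $W^{1,p}$. They satisfy all the hypotheses of Theorem 2, including (N), with $\phi=1$ on $(0,\infty)$. Yet
$$Ju_\ell=|B_1|\,\ell^{-an}(\delta_{\ell e}-\delta_{-\ell e})$$
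is unbounded in the sense of distributions.

**(e) The class must be enlarged.** Take $w\in C_c^\infty(B_1;\mathbb R^n)$ with $w^1=w^2$ and $w^1M'w\not\equiv0$. Let $u=\sum_i2^{ia}w(2^i(\cdot-x_i))$, with disjoint supports accumulating at an interior point of the domain. The partial sums are smooth, have zero Jacobian, and converge in $W^{1,p}$. But $u^1M'u\notin L^1_{\rm loc}$, because $\sum_i2^{i(an-1)}=\infty$.
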